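\documentclass[12pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,body={16cm,23.7cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Riparian water rights in general river networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of riparian water rights when the basin is an arbitrary directed network and agents differ in population. Two axioms, \textit{upstream invariance} and \textit{downstream impartiality}, characterize a family of separable rules if and only if no mouth of the basin is shared. Tributaries, deltas and shared lakes along the way are allowed, and scale invariance is not needed. For the remaining networks, we also characterize all the rules satisfying the two axioms. As a consequence, we determine exactly the networks to which each theorem of Mart\'{\i}nez and Moreno-Ternero (2024) for linear rivers extends, and we characterize the \textit{Shapley rule} on every network. The Nile River serves as an illustration.
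\end{abstract}

\newpage

\section{Introduction}

Fresh water is scarce in many river basins, and the countries that share one must agree on how much each may use. Much of the economic literature, following \cite{AS02}, asks how to divide the welfare that the water generates. \cite{MM24,MM25} ask instead how to divide the rights to the water itself, using only inflows and locations.

Their agents lie on a line. Their most general theorem involves three axioms. \textit{Scale invariance} makes the unit of measurement irrelevant. \textit{Upstream invariance} shields agents from changes in inflows downstream of them. \textit{Downstream impartiality} asks that a change in an inflow have the same effect on downstream agents whose own inflows are equal. These axioms characterize the rules under which each agent keeps a fixed fraction of her inflow and splits the rest evenly downstream. Further axioms select the \textit{Shapley} rule, the \textit{no-transfer} rule, and two families of compromises. The journal version dispenses with scale invariance in the case of the Shapley rule, and \cite{MM26} replace downstream impartiality by another axiom to obtain \textit{geometric} rules, again on a line.\footnote{Theorem numbers refer to \cite{MM24}. For the journal version, \cite{MM25}, we rely on the summary of its results in \cite{MM26}.}

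Few basins are lines. Tributaries merge, channels divide, and countries that share a lake or a boundary river are each upstream of the other. \cite{MM24} note that the whole Nile basin requires a richer structure, and they leave unequal populations as an open problem. We address both issues, allowing for any directed network, cycles included, and any populations.

The natural conjecture is that, on every network, upstream invariance and downstream impartiality alone force a rule to be \textit{separable}: each agent releases an amount that depends only on her own inflow, and this amount is shared equally, per capita, downstream. We show that this is true \emph{if and only if no mouth of the basin is shared by several agents}. The same condition is necessary and sufficient for the characterizations of the Shapley rule, the compromise rules and the no-transfer rule. We then characterize the rules satisfying the two axioms on the networks where the conjecture fails. They depart from separability only in the division within each shared mouth. Hence one more axiom, which is vacuous on a line, characterizes the Shapley rule on every network.

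On a line with equal populations, our axioms are the original ones, and our results strengthen the original theorems. We remove scale invariance from the general theorem, and we reduce the characterizations of the no-transfer rule and (for three or more agents) the partial compromise rules from four axioms to two. Off the line, the axioms admit several readings. In particular, we read upstream invariance as also shielding agents on parallel branches. We show that this is unavoidable, and we find the exact range of the theorem under a weaker and a stronger reading of downstream impartiality.

Section 2 sets out the model. Section 3 contains the main characterizations. Section 4 treats the variants of the axioms and the partial compromise rules. Section 5 turns to the Nile, and Section 6 discusses related work. The proofs are collected in an Appendix.

\section{The model}

A finite set $N$ of at least two \textbf{agents} forms the vertex set of a directed graph, the \textbf{network}, which is connected when directions are ignored. An arc from $i$ to $k$ means that water can pass from $i$ to $k$. Let $D_i$ be the set of agents other than $i$ that can be reached from $i$ by a directed path. These agents are \textbf{downstream} of $i$, and those in $U_i=\{j:i\in D_j\}$ are \textbf{upstream} of $i$. We write $\bar D_i=D_i\cup\{i\}$ and $\bar U_i=U_i\cup\{i\}$.

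The \textbf{locations} are the sets $\bar D_i\cap\bar U_i$, that is, the strongly connected components. A location is \textbf{shared} if it has two or more agents. It is a \textbf{mouth} if no arc leaves it. Each agent reaches at least one mouth. The network is \textbf{regular} if no mouth is shared. In particular, every acyclic network is regular. Let $N^\circ$ be the set of agents who are not at a mouth, and let $N'=\{i:D_i\neq\emptyset\}$. In a regular network, $N^\circ=N'$.

Agent $i$ has a fixed \textbf{population} $p_i>0$ and an \textbf{inflow} $e_i\ge0$. Her inflow per capita is $y_i=e_i/p_i$. The domain of profiles of inflows is $\mathcal D=\mathbb R^N_+$. We write $x(S)=\sum_{i\in S}x_i$, and $\one^i$ for the $i$-th unit vector.

A set $S\subseteq N$ is \emph{closed} if $U_i\subseteq S$ for each $i\in S$. An \textbf{allocation} for $e$ is a vector $x\in\mathbb R^N_+$ that is \emph{non-wasteful}, $x(N)=e(N)$, and \emph{feasible}, $x(S)\le e(S)$ for each closed $S$. Any way of distributing each $e_i$ within $\bar D_i$ yields an allocation. A \textbf{rule} $R$ selects an allocation $R(e)$ for each $e\in\mathcal D$. The model of \cite{MM24} is the case of a directed path with unit populations.

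For each $i\in N'$, the following vector takes one unit from $i$ and shares it equally, per capita, downstream:
$$
v^i=\sum_{k\in D_i}w_{ik}\one^k-\one^i,\qquad\text{where } w_{ik}=\frac{p_k}{p(D_i)}.
$$

\textbf{Separable rules}. There are functions $(t_i)_{i\in N'}$, with $0\le t_i(x)\le x$ for each $x\ge0$, such that, for each $e\in\mathcal D$,
$$
R(e)=e+\sum_{i\in N'}t_i(e_i)v^i.
$$

The functions $t_i$ need not be continuous or monotone. When $t_i(x)=(1-\alpha_i)x$ with $\alpha\in[0,1]^{N'}$, we call the rule \textbf{linear} and denote it by $R^\alpha$. The \textbf{compromise rules} are the linear rules with all $\alpha_i$ equal. They range from the \textbf{egalitarian full-transfer rule} $R^{EFT}$ ($\alpha_i=0$) to the \textbf{no-transfer rule} ($\alpha_i=1$). The choice $\alpha_i=p_i/p(\bar D_i)$ gives the following rule.

\textbf{Shapley rule}. For each $e\in\mathcal D$ and each $k\in N$,
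$$
R^{Sh}_k(e)=\sum_{i\in\bar U_k}\frac{p_k}{p(\bar D_i)}\,e_i.
$$

\begin{example}
Let $b>0$ and $t_i(x)=\max\{x-bp_i,0\}$. Each agent then retains up to a subsistence amount $b$ per inhabitant and releases the excess. This rule is separable but not linear.
\end{example}

We turn to the axioms, which are those of \cite{MM24} adapted to networks and populations. Two profiles are \emph{$i$-variants} if they agree except possibly at $i$.

\textbf{Scale invariance}. For each $e\in\mathcal D$ and each $\gamma\ge0$, $R(\gamma e)=\gamma R(e)$.

The next axiom says that water does not affect agents it cannot reach. Equivalently, $R_k$ depends only on the inflows in $\bar U_k$.

\textbf{Upstream invariance}. For each $i\in N$, each pair of $i$-variants $e,e'$, and each $k\notin\bar D_i$, $R_k(e)=R_k(e')$.

The agents it can reach are to be affected alike, provided their own inflows are alike.

\textbf{Downstream impartiality}. For each $i\in N$, each pair of $i$-variants $e,e'$, and each pair $k,l\in D_i$ with $y_k=y_l$,
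\begin{equation}\label{DI}
\frac{R_k(e')-R_k(e)}{p_k}=\frac{R_l(e')-R_l(e)}{p_l}.
\end{equation}

The next axiom prevents a downstream agent from overtaking an upstream one.

\textbf{Order preservation}. For each $e\in\mathcal D$, each $i\in N$ and each $k\in D_i$, if $y_i\ge y_k$ then $R_i(e)/p_i\ge R_k(e)/p_k$.

Two axioms concern sources. An agent $i\in N'$ is a \emph{source} at $e$ if $e_i>0$ and $e(U_i)=0$.

\textbf{Balance}. For each $i\in N'$ and each $x>0$,
$$
\frac{R_i(x\one^i)}{p_i}=\frac{1}{p(D_i)}\sum_{k\in D_i}R_k(x\one^i).
$$

\textbf{Equal treatment of equal source inflows}. If $i$ is a source at $e$, $j$ is a source at $e'$, and $e_i=e'_j$, then $R_i(e)=R_j(e')$.

The last axiom is an addition to the original list. It is vacuous on regular networks.

\textbf{Equal treatment at the mouth}. For each $e\in\mathcal D$ and each pair $k,l$ at the same mouth, $R_k(e)/p_k=R_l(e)/p_l$.

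\section{The main results}

We begin with the Shapley rule.

\begin{theorem}\label{Sh}
On every network, a rule satisfies upstream invariance, downstream impartiality, balance, and equal treatment at the mouth if and only if it is the Shapley rule. The first three axioms suffice if and only if the network is regular.
\end{theorem}

The other axiom on sources leads to the compromise rules and their nonlinear counterparts.

\begin{theorem}\label{Comp}
On a regular network, a rule satisfies upstream invariance, downstream impartiality, and equal treatment of equal source inflows if and only if it is separable with all $t_i$ equal. It satisfies these axioms and scale invariance if and only if it is a compromise rule. Both statements fail on every other network.
\end{theorem}

For the no-transfer rule, neither scale invariance nor downstream impartiality is required.

\begin{theorem}\label{NT}
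Upstream invariance and order preservation characterize the no-transfer rule if and only if the network is regular.
\end{theorem}

Our central result gives the exact range of Theorem 4 in \cite{MM24}, with and without scale invariance.

\begin{theorem}\label{Main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The network is regular.
\item A rule satisfies upstream invariance and downstream impartiality if and only if it is separable.
\item A rule satisfies scale invariance, upstream invariance, and downstream impartiality if and only if it is linear.
\end{enumerate}
\end{theorem}

Neither axiom can be dropped from (ii). On a path $1,\dots,n$ with $n\ge3$, the rule giving all the water to agent $n$ violates only downstream impartiality, and the rule $e+\min\{e_1,e_n\}v^1$ violates only upstream invariance.

It remains to say what the two axioms imply when a mouth is shared. The \textbf{exclusive catchment} $K_L$ of a mouth $L$ is the set of agents from which $L$ is the only reachable mouth.

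\begin{theorem}\label{All}
On every network, a mapping $R:\mathcal D\to\mathbb R^N_+$ is a rule satisfying upstream invariance and downstream impartiality if and only if
\begin{equation}\label{rep}
R(e)=e+\sum_{i\in N^\circ}t_i(e_i)v^i+Z(e),
\end{equation}
where $0\le t_i(x)\le x$, $Z_k\equiv0$ for each $k\in N^\circ$, and, for each mouth $L$:
\begin{enumerate}[(a)]
\item $\sum_{k\in L}Z_k\equiv0$;
\item for each $k\in L$, $Z_k$ depends only on the inflows in $K_L$;
\item for distinct $k,l\in K_L$, at profiles with $y_k=y_l$, the difference $Z_k/p_k-Z_l/p_l$ does not depend on the inflows in $U_k\cap U_l$.
\end{enumerate}
\end{theorem}

Thus the separable formula gives the rights of every agent outside the shared mouths, and the total rights of each shared mouth. Condition (c) is what is left of downstream impartiality. It binds only on finitely many hyperplanes, and it holds whenever $Z$ vanishes on $L$ at ties within $K_L$. Away from such ties, any redistribution within $L$ that obeys (b) and keeps rights nonnegative is possible.

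\section{Further results}

Downstream impartiality appears in three forms in \cite{MM24}. The text describes the pairwise form used above. The displayed definition requires all downstream inflows to be equal, and a footnote suggests dropping the requirement altogether. We name the last two as follows.

\textbf{Weak downstream impartiality}. For each pair of $i$-variants at which all agents in $D_i$ have the same inflow per capita, \eqref{DI} holds for each pair $k,l\in D_i$.

\textbf{Strong downstream impartiality}. For each pair of $i$-variants, \eqref{DI} holds for each pair $k,l\in D_i$.

Given upstream invariance, the three forms turn out to be equivalent on acyclic networks. Shared locations tell them apart.

\begin{theorem}\label{VarD}
The following statements hold.
\begin{enumerate}[(i)]
\item Upstream invariance and strong downstream impartiality characterize the separable rules if and only if no mouth has exactly two agents.
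\item Upstream invariance and weak downstream impartiality characterize the separable rules if and only if the network is regular and, whenever two agents share a location, every other agent downstream of them is at a mouth.
\end{enumerate}
\end{theorem}

Upstream invariance also has a narrower reading, which ignores parallel branches.

\textbf{Weak upstream invariance}. For each pair of $i$-variants $e,e'$ and each $k\in U_i\setminus D_i$, $R_k(e)=R_k(e')$.

Under this reading, the theorem survives only when the locations themselves lie on a line.

\begin{theorem}\label{VarU}
Weak upstream invariance and downstream impartiality characterize the separable rules if and only if the network is regular and, of any two agents, at least one is downstream of the other.
\end{theorem}

The counterexamples behind Theorems \ref{Main}, \ref{VarD} and \ref{VarU} are continuous and satisfy scale invariance and balance. Adding these properties therefore rescues no further network.

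Finally, we extend the partial compromise rules and the axiom associated with them.

\textbf{Partial compromise rules}. There is $\beta\ge0$, with $\beta p(D_i)\le1$ for each $i\in N$, such that, for each $e\in\mathcal D$ and each $k\in N$,
$$
R_k(e)=\bigl(1-\beta p(D_k)\bigr)e_k+\beta p_k\,e(U_k).
$$
The largest such $\beta$ gives the \textbf{egalitarian partial-transfer rule} $R^{EPT}$.

\textbf{Equal treatment of equal upstream total inflow}. For each pair $e,e'\in\mathcal D$ and each $k\in N$, if $e_k=e'_k$ and $e(U_k)=e'(U_k)$, then $R_k(e)=R_k(e')$.

Here shared mouths are not an obstacle.

\begin{theorem}\label{PC}
Downstream impartiality and equal treatment of equal upstream total inflow characterize the partial compromise rules if and only if there are at least two locations and $|N'|\ge2$.
\end{theorem}

\section{A case study: the Nile River}

\cite{MM24} treat the Nile as a line through Tanzania, Uganda, South Sudan, Sudan and Egypt. We keep their hydrological figures and make two changes. First, Tanzania, Uganda and Kenya share one location, Lake Victoria, and Kenya is credited with its 6\% of the lake's contribution of 33 km$^3$/year. Second, the Blue Nile and the Atbara are credited to Ethiopia, on a branch that joins the river in Sudan. The resulting network is still stylized. We use unit populations, for comparability.

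\begin{table}[h]
\centering
\begin{tabular}{lrrrr}
\toprule
Country & $e$ & $R^{EFT}$ & $R^{EPT}$ & $R^{Sh}$\\
\midrule
Tanzania & 16.8 & 3.64 & 3.64 & 5.83\\
Uganda & 16.2 & 3.76 & 3.76 & 5.83\\
Kenya & 2.0 & 6.60 & 6.60 & 5.83\\
South Sudan & 17.6 & 7.00 & 17.56 & 11.70\\
Ethiopia & 65.3 & 0 & 39.18 & 21.77\\
Sudan & 0 & 48.45 & 23.58 & 33.47\\
Egypt & 0 & 48.45 & 23.58 & 33.47\\
\bottomrule
\end{tabular}
\caption{Inflows and rights in the Nile network (km$^3$/year).\label{Nile}}
\end{table}

The network has both a cycle and a branch, but it is regular. Hence the characterizations in Theorems \ref{Sh}--\ref{Main} and \ref{PC} apply, whereas neither weak axiom of Section 4 would suffice. Table \ref{Nile} shows that the structure matters. The Shapley rule gives Sudan and Egypt 33.47 each, against 45.93 on the line.

\section{Discussion}

Two axioms on the effects of a change in inflow determine the form of a rule everywhere in a basin, except for the division within shared mouths. The reason for the exception is simple. Agents on a lake with an outlet can each be compared with an agent below it, whose inflow can be matched to theirs without altering their rights. At a mouth, no such agent exists.

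Branching rivers have been studied in the welfarist model by \cite{K10} and \cite{BLM12}. With unit populations, our Shapley rule is, on trees, the \textit{downstream equal sharing method} that \cite{DNW12} propose for pollution costs. It is also an instance of the permission value \citep{BG96,BHH18}. The rule is therefore not new; our contribution lies in the characterizations and their exact range.

Two of our arguments have precedents. That equal effects on all other agents force additive separability is familiar from the theory of redistribution \citep{B95}, and the proof of Theorem \ref{VarD}(i) is of that kind. \cite{AMN26} characterize the no-transfer rule in linear hierarchies by giving the last agent the characteristics of another agent. We use the same device in the proof of Theorem \ref{NT}.

Our key step, Lemma \ref{key}, uses only that the weights $w_{ik}$ are positive and sum to one over $k\in D_i$. Hence statement (ii) of Theorem \ref{Main} remains true on regular networks if downstream impartiality and the vectors $v^i$ are defined with any other such weights. On a path, the weights $w_{ik}=\alpha_k\prod_{i<j<k}(1-\alpha_j)$, with $\alpha_n=1$ and the other $\alpha_j\in(0,1)$, make $R^\alpha$ the geometric rule of \cite{MM26}. Channel capacities and losses in transit are outside our model.

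\section*{Appendix. Proof of the results}

We say that a form of impartiality holds \emph{at $i$} if it holds for all $i$-variants. Note that \eqref{DI} is unchanged if $p_k,p_l$ are replaced by $w_{ik},w_{il}$.

Upstream invariance and each form of impartiality make sense for any mapping $\mathcal D\to\mathbb R^N$, and they are preserved under linear combinations. The identity satisfies them all, and so does $e\mapsto t(e_i)v^i$ for any function $t$. In particular, separable rules satisfy them all.

We first prove Theorem \ref{All}, which covers every network. The hypotheses of the next lemma are slightly weaker, so that it also serves for Theorem \ref{VarD}.\footnote{The proof of Theorem 4 in \cite{MM24} invokes impartiality only when all downstream inflows are zero. Those instances are not enough: on a path with three agents, the nonlinear rule $R^{Sh}(e)+\frac14\min\{e_1,e_2\}(0,1,-1)$ satisfies them, together with scale invariance and upstream invariance. Step 1 below supplies the missing argument.}

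\begin{lemma}\label{key}
Let $R$ be a rule satisfying upstream invariance and weak downstream impartiality. Suppose that downstream impartiality holds at each agent who shares her location. Then \eqref{rep} holds with $0\le t_i(x)\le x$, $Z_k\equiv0$ for each $k\in N^\circ$, and $\sum_{k\in L}Z_k\equiv0$ for each mouth $L$.
\end{lemma}

\begin{proof}
Call $Q:\mathcal D\to\mathbb R^N$ \emph{admissible} if $Q(0)=0$, its coordinates always sum to zero, and it satisfies the invariance and impartiality hypotheses of the lemma. Admissible mappings form a vector space. It contains $R(e)-e$, and it contains $t(e_i)v^i$ whenever $t(0)=0$.

List the locations as $C_1,\dots,C_m$ so that no arc leads to an earlier location and the mouths come last. Let $P=C_1\cup\dots\cup C_{r-1}$ for some $r\le m$. In Steps 1 and 2, $Q$ is an admissible mapping with $Q_j\equiv0$ for each $j\in P$.

\medskip
\emph{Step 1. If $y_k=c$ for each $k\notin P$, then $Q(e)=Q(cp)$.}

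Replace $e_i$ by $cp_i$ for one agent $i\in P$ at a time, going through $C_{r-1},\dots,C_1$ in this order. Let $\Delta$ be the change in $Q$ when it is the turn of $i$. It vanishes on $P$ by assumption, and outside $\bar D_i$ by upstream invariance. So it vanishes outside $D_i\setminus P$, a set on which all inflows per capita equal $c$.

If $i$ shares her location, \emph{downstream impartiality} at $i$ implies that $\Delta_k/w_{ik}$ is constant on $D_i\setminus P$. If she does not, all of $D_i$ lies in later locations, where inflows per capita already equal $c$, and \emph{weak downstream impartiality} gives the same conclusion. As $\Delta(N)=0$, we obtain $\Delta=0$.

\medskip
\emph{Step 2. If $C=C_r$ is not a mouth, there are functions $(t_j)_{j\in C}$, with $t_j(0)=0$, such that $Q(e)-\sum_{j\in C}t_j(e_j)v^j$ vanishes on $P\cup C$.}

The set $B=\bar D_i\setminus C$ is the same for all $i\in C$. It is nonempty and disjoint from $P$. Let $\omega_i=\sum_{l\in B}w_{il}>0$. The matrix $(v^i_k)_{i,k\in C}$ has diagonal entries $-1$, and the other entries of row $i$ are positive and sum to $1-\omega_i<1$. Being strictly diagonally dominant, it is invertible. Hence there are unique numbers $\tau_j(e)$, $j\in C$, such that
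$$
Q_k(e)=\sum_{j\in C}\tau_j(e)v^j_k\qquad\text{for each }k\in C.
$$
By \emph{upstream invariance}, they depend only on the inflows in $P\cup C$.

We claim that $\tau_j$ does not depend on $e_i$, for distinct $i,j\in C$. Let $e,e'$ be $i$-variants, $\Delta=Q(e')-Q(e)$, and $\sigma=-\Delta(C)/\omega_i$. Fix $k\in C\setminus\{i\}$. In both profiles, reset the inflows per capita in $B$ to $y_k$, and let $\Delta'$ be the resulting difference. By \emph{upstream invariance}, $\Delta'$ agrees with $\Delta$ on $C$ and vanishes outside $B\cup C$. Thus $\Delta'(B)=-\Delta(C)=\sigma\omega_i$. By \emph{downstream impartiality} at $i$, $\Delta'_l=w_{il}\Delta_k/w_{ik}$ for each $l\in B$. Summing over $B$ yields $\Delta_k=\sigma w_{ik}$. This holds for each $k\in C\setminus\{i\}$, so
$$
\Delta_i=\Delta(C)-\sigma(1-\omega_i)=-\sigma.
$$
Therefore $\Delta$ agrees with $\sigma v^i$ on $C$. By uniqueness, only $\tau_i$ changes, which proves the claim.

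It follows that $\tau_j(e)$ depends only on $e_j$ and the inflows in $P$. We may thus reset all inflows per capita outside $P$ to $y_j$, and Step 1 gives $\tau_j(e)=\tau_j(y_jp)$. Define $t_j(x)=\tau_j\bigl((x/p_j)\,p\bigr)$. Then $\tau_j(e)=t_j(e_j)$ and $t_j(0)=0$. Each $v^j$ with $j\in C$ vanishes on $P$, so the step is complete.

\medskip
\emph{Step 3. Conclusion.}

Start from $Q(e)=R(e)-e$ and $P=\emptyset$, and apply Step 2 successively to the locations that are not mouths. We obtain \eqref{rep} with $Z$ admissible and $Z_k\equiv0$ on $N^\circ$. For $i\in N^\circ$, we have $R_i(x\one^i)=x-t_i(x)$, and hence $0\le t_i(x)\le x$.

A change in an inflow at a mouth changes $Z$ only within that mouth, and these changes sum to zero. So, for each mouth $L$, $\sum_{k\in L}Z_k$ does not depend on the inflow at any mouth. If all those inflows are zero, Step 1 with $P=N^\circ$ and $c=0$ gives $Z(e)=Z(0)=0$. Thus $\sum_{k\in L}Z_k\equiv0$.
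\end{proof}

\subsection*{Proof of Theorem \ref{All}}
\begin{proof}
Suppose first that $R$ has the stated form. A closed set is a union of locations, and $Z$ sums to zero over each location. So $R$ is non-wasteful and feasible. It suffices to check the axioms for $Z$. \emph{Upstream invariance} follows from (b), as $K_L\subseteq\bar U_k$ for each $k\in L$. As for \emph{downstream impartiality} at $i$, if $i$ lies in no exclusive catchment, then $Z$ does not depend on $e_i$. If $i\in K_L$, then $D_i\subseteq K_L$, and (c) applies.

Conversely, let $R$ be a rule satisfying both axioms. Lemma \ref{key} gives \eqref{rep} and (a). The mapping $Z$ inherits both axioms, which gives (c). To prove (b), let $k\in L$ and $i\notin K_L$. If $i$ does not reach $L$, then $Z_k$ does not depend on $e_i$, by \emph{upstream invariance}. Otherwise, $D_i$ contains $L$ and another mouth $L'$. Take two $i$-variants, and let $\Delta$ be the difference between the values of $Z$. We may assume that $y_l=y_k$ for each $l\in L'$, as these inflows do not affect $Z_k$. By \emph{downstream impartiality}, $\Delta_l=w_{il}\Delta_k/w_{ik}$ for each $l\in L'$. By (a), $\Delta(L')=0$. Hence $\Delta_k=0$.
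\end{proof}

Most of our counterexamples come from one construction. For $S\subseteq N$ with $|S|\ge2$, let
$$
\varphi_S(e)=\min\Bigl(\{y_k:k\in S\}\cup\{|y_k-y_l|:k,l\in S,\ k\ne l\}\Bigr).
$$
This function is continuous, homogeneous of degree one, and depends only on the inflows in $S$. It vanishes exactly when some agent in $S$ has no inflow or two agents in $S$ have equal inflows per capita.

\begin{lemma}\label{pert}
Let $\alpha\in(0,1)^{N'}$ and $|S|\ge2$. Let $z=\sum_{i\in S}z^i\ne0$, where each $z^i$ vanishes outside $\bar D_i$ and $z^i(N)=0$. For small $\varepsilon>0$,
$$
R(e)=R^\alpha(e)+\varepsilon\varphi_S(e)z
$$
is a continuous and scale invariant rule that is not separable. If $R^\alpha=R^{Sh}$, it satisfies balance.
\end{lemma}

\begin{proof}
We have $R^\alpha(e)=\sum_{i\in N}e_im^i$, where $m^i$ is a probability vector with support exactly $\bar D_i$. For $i\in S$, $0\le\varphi_S(e)\le e_i/p_i$. So, for small $\varepsilon$ independent of $e$, the vector $e_im^i+\varepsilon\varphi_S(e)z^i$ is nonnegative and distributes $e_i$ within $\bar D_i$. Thus $R$ is a rule, and it is clearly continuous and scale invariant. It agrees with $R^\alpha$ at all profiles $x\one^i$, which gives the claim on balance. A separable rule is determined by its values at those profiles, and $R\neq R^\alpha$. Hence $R$ is not separable.
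\end{proof}

Unless stated otherwise, we apply Lemma \ref{pert} with $R^\alpha=R^{Sh}$.

\subsection*{Proof of Theorem \ref{Main}}
\begin{proof}
Separable rules satisfy both axioms. In a regular network, Theorem \ref{All} forces $Z\equiv0$, so (i) implies (ii). A separable rule is scale invariant exactly when each $t_i$ is linear, so (ii) implies (iii).

To see that (iii) implies (i), let $a,b$ be distinct agents at a mouth $L$. By Lemma \ref{pert},
\begin{equation}\label{mouth}
R(e)=R^\alpha(e)+\varepsilon\varphi_L(e)(\one^a-\one^b)
\end{equation}
is a scale invariant rule that is not separable. The added term responds only to the inflows of agents $i\in L$, for whom $\bar D_i=L$. Hence \emph{upstream invariance} holds. If $i\in L$ and two agents in $D_i$ have equal inflows per capita, then $\varphi_L$ vanishes at both $i$-variants. Hence \emph{downstream impartiality} holds too, and (iii) fails.
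\end{proof}

\subsection*{Proof of Theorem \ref{Sh}}
\begin{proof}
The Shapley rule is separable, and its formula shows that it satisfies \emph{balance} and \emph{equal treatment at the mouth}.

Conversely, let $R$ satisfy the first three axioms, and write it as in \eqref{rep}. For $i\in N^\circ$, at the profile $x\one^i$, agent $i$ receives $x-t_i(x)$ and the agents in $D_i$ receive $t_i(x)$ in total. By \emph{balance}, $t_i(x)=x\,p(D_i)/p(\bar D_i)$. So $R$ agrees with $R^{Sh}$ on $N^\circ$, and it gives each mouth the same total as $R^{Sh}$. If the network is regular, or if $R$ satisfies \emph{equal treatment at the mouth}, then $R=R^{Sh}$. If the network is not regular, the rule \eqref{mouth} with $R^\alpha=R^{Sh}$ also satisfies the first three axioms.
\end{proof}

\subsection*{Proof of Theorem \ref{Comp}}
\begin{proof}
Under a separable rule, a source $i$ receives $e_i-t_i(e_i)$. Moreover, each $i\in N'$ is a source at $x\one^i$ for each $x>0$. So a separable rule satisfies \emph{equal treatment of equal source inflows} exactly when all $t_i$ coincide. For regular networks, both statements now follow from Theorem \ref{Main}.

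For other networks, take \eqref{mouth} with all $\alpha_i=\frac12$. If $a$ or $b$ is a source, the other has no inflow, and $\varphi_L=0$. Thus each source receives half her inflow, and this non-separable rule satisfies all four axioms.
\end{proof}

\subsection*{Proof of Theorem \ref{NT}}
\begin{proof}
The no-transfer rule clearly satisfies both axioms. Conversely, let the network be regular and let $R$ satisfy them. If $\{k\}$ is a mouth, then $N\setminus\{k\}$ is closed, so $R_k(e)\ge e_k$ for each $e$. Now let $i\in N^\circ$, choose a mouth $\{k\}\subseteq D_i$, and let $e'$ be the $k$-variant of $e$ with $e'_k=p_ky_i$. By \emph{upstream invariance} and \emph{order preservation},
$$
\frac{R_i(e)}{p_i}=\frac{R_i(e')}{p_i}\ge\frac{R_k(e')}{p_k}\ge y_i.
$$
Every agent thus receives at least her inflow, and non-wastefulness gives $R(e)=e$.

Suppose now that distinct agents $a,b$ share a mouth, and let $S=\bar U_a=\bar U_b$. Define
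$$
R(e)=e+\tfrac12\min\{p_a,p_b\}\,\varphi_S(e)(\one^a-\one^b).
$$
This is a rule satisfying \emph{upstream invariance}, and it is not the no-transfer rule. Let $k\in D_i$ with $y_i\ge y_k$. If neither $i$ nor $k$ is in $\{a,b\}$, both receive their inflows. Otherwise, both are in $S$, so $y_i-y_k\ge\varphi_S(e)$, while each amount per capita moves by at most $\varphi_S(e)/2$. Hence \emph{order preservation} holds.
\end{proof}

\subsection*{Proof of Theorem \ref{VarD}}
\begin{proof}
(i) Suppose that no mouth has exactly two agents, and let $R$ satisfy the two axioms. Set $v^i=0$ for $i\notin N'$. The axioms and non-wastefulness imply that a change in $e_i$ changes $R(e)-e$ by a multiple of $v^i$. Hence any mixed second difference of $R$ in two coordinates $i\ne j$ is a multiple of both $v^i$ and $v^j$.

If such a difference is nonzero, then $v^i$ and $v^j$ are nonzero and proportional. The only negative coordinate of $v^i$ is $i$, and that of $v^j$ is $j$, so the factor of proportionality is negative. This forces $D_i=\{j\}$ and $D_j=\{i\}$, making $\{i,j\}$ a mouth, a contradiction. So all mixed differences vanish. As $R(0)=0$, we obtain $R(e)=\sum_iR(e_i\one^i)$. Finally, $R(x\one^i)=x\one^i+t_i(x)v^i$ for some number $t_i(x)$, and nonnegativity gives $0\le t_i(x)\le x$ for $i\in N'$. Thus $R$ is separable.

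If a mouth $L$ has exactly two agents, then $|D_i|=1$ for each $i\in L$. The rule \eqref{mouth} therefore satisfies \emph{strong downstream impartiality}, and it is not separable.

(ii) Suppose that the condition holds, and let $R$ satisfy the two axioms. If $i$ shares her location with $j$, then $D_i=\{j\}\cup B$, where each agent in $B$ is alone at a mouth. By \emph{upstream invariance} and non-wastefulness, $R(e)-e$ does not depend on the inflows in $B$. So the effect of a change in $e_i$ may be computed with all inflows per capita in $B$ equal to $y_j$, where \emph{weak downstream impartiality} applies. Thus downstream impartiality holds at $i$. By Lemma \ref{key} and regularity, $R$ is separable.

Suppose that the condition fails. If the network is not regular, use \eqref{mouth}. Otherwise, there are distinct agents $i,j,k$ such that $i$ and $j$ share a location and $k\in D_i\cap N'$. Apply Lemma \ref{pert} with $S=\{i,j,k\}$ and $z=v^k$. \emph{Upstream invariance} holds, as $\bar D_k\subseteq\bar D_i=\bar D_j$. Impartiality holds at $k$ by the definition of $v^k$, and trivially at agents outside $S$. At $i$, the premise of \emph{weak downstream impartiality} gives $y_j=y_k$, so $\varphi_S$ vanishes at both profiles. The case of $j$ is symmetric.
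\end{proof}

\subsection*{Proof of Theorem \ref{VarU}}
\begin{proof}
If any two agents are comparable, then $N\setminus\bar D_i=U_i\setminus D_i$ for each $i$. The two forms of upstream invariance then coincide, and Theorem \ref{Main} applies. If the network is not regular, \eqref{mouth} is a counterexample. It remains to consider a regular network with two agents $i,j$, neither of whom is downstream of the other.

Suppose that there is a single mouth $\{k\}$. Then $k\in D_i\cap D_j$. Apply Lemma \ref{pert} with $S=\{i,j\}$ and
$$
z=(\one^i-\one^k)+(\one^k-\one^j)=\one^i-\one^j.
$$
The added term responds only to $e_i$ and $e_j$, and it vanishes on $U_i\cup D_i\cup U_j\cup D_j$. So both axioms hold.

Suppose that there are several mouths. Some agent $s$ reaches two of them, $\{a\}$ and $\{b\}$; otherwise the two ends of each arc would reach the same unique mouth, contradicting connectedness. Apply Lemma \ref{pert} with $S=N$ and $z=z^s=\one^a-\one^b$. \emph{Weak upstream invariance} holds because $a$ and $b$ are upstream of nobody. \emph{Downstream impartiality} holds because $\varphi_N$ vanishes whenever two inflows per capita are equal.
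\end{proof}

\subsection*{Proof of Theorem \ref{PC}}
\begin{proof}
A partial compromise rule is separable, with $t_i(x)=\beta p(D_i)x$, and it clearly satisfies \emph{equal treatment of equal upstream total inflow}.

Conversely, suppose that there are at least two locations and $|N'|\ge2$, and let $R$ satisfy the two axioms. Then $R_k(e)=F_k(e_k,e(U_k))$ for some functions $F_k$. In particular, \emph{upstream invariance} holds, and Lemma \ref{key} applies. For $j\in N'$, comparing $x\one^j$ with the null profile shows that there is $h_j(x)\ge0$ such that
$$
F_k(0,x)=R_k(x\one^j)=p_kh_j(x)\qquad\text{for each }k\in D_j.
$$
Thus $h_i=h_j$ whenever $D_i\cap D_j\neq\emptyset$. For $j\in N^\circ$, the function in \eqref{rep} is $t_j=p(D_j)h_j$.

For a mouth $L$, let $A_L$ be the set of agents outside $L$ who reach $L$. It is nonempty, by connectedness. If $s\in A_L$ and $j\in N'$ reaches $L$, then $D_s\cap D_j\ne\emptyset$. So all the agents in $N'$ who reach $L$ have the same function $h_L$. Two mouths reached by a common agent then have the same function, and the two ends of each arc reach a common mouth. By connectedness, all $h_j$ equal one function $h$. Lemma \ref{key} gives, for each mouth $L$,
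\begin{equation}\label{tot}
\sum_{k\in L}R_k(e)=e(L)+p(L)\sum_{j\in A_L}h(e_j).
\end{equation}

We show that $h$ is additive. Suppose first that the network is regular. Some mouth $\{k\}$ has two upstream agents $i,j$; otherwise the sets $\bar D_i$, $i\in N'$, would partition $N$ into two or more parts with no arcs between them. At $u\one^i+u'\one^j$, equation \eqref{tot} reads $p_kh(u+u')=p_k(h(u)+h(u'))$.

Suppose instead that some mouth $L$ is shared. For $a\in L$ and $s\in A_L$, equation \eqref{tot} at $x\one^s+u\one^a$ gives
\begin{equation}\label{F}
F_a(u,x)=u+p(L)h(x)-(p(L)-p_a)h(x+u).
\end{equation}
For distinct $a,b\in L$, equation \eqref{tot} at $u\one^a+u'\one^b$ gives
$$
F_a(u,u')+F_b(u',u)+(p(L)-p_a-p_b)h(u+u')=u+u'.
$$
Substituting \eqref{F} for $a$ and for $b$, we again obtain $h(u+u')=h(u)+h(u')$.

Being additive and nonnegative, $h$ is linear: $h(x)=\beta x$ with $\beta\ge0$. At $\one^i$, the agents in $D_i$ receive $\beta p(D_i)$, so $\beta p(D_i)\le1$. The partial compromise formula now follows from Lemma \ref{key} for agents outside shared mouths, and from \eqref{F} for the others.

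Finally, both conditions are needed. If $|N'|=1$, every separable rule satisfies the two axioms. If there is a single location, so does the nonlinear rule
$$
R_k(e)=\frac{1}{1+e(N)}\left(e_k+\frac{p_k}{p(N)}\,e(N)^2\right).\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ambec and Sprumont(2002)]{AS02}
Ambec, S., Sprumont, Y. (2002). Sharing a river. \textit{Journal of Economic Theory} 107, 453--462.

\bibitem[Arribillaga et al.(2026)]{AMN26}
Arribillaga, R.P., Moreno-Ternero, J.D., Neme, P. (2026). Sharing the proceeds from a hierarchical venture when agents have needs. arXiv:2604.18108.

\bibitem[Bossert(1995)]{B95}
Bossert, W. (1995). Redistribution mechanisms based on individual characteristics. \textit{Mathematical Social Sciences} 29, 1--17.

\bibitem[van den Brink and Gilles(1996)]{BG96}
van den Brink, R., Gilles, R.P. (1996). Axiomatizations of the conjunctive permission value for games with permission structures. \textit{Games and Economic Behavior} 12, 113--126.

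\bibitem[van den Brink et al.(2018)]{BHH18}
van den Brink, R., He, S., Huang, J.-P. (2018). Polluted river problems and games with a permission structure. \textit{Games and Economic Behavior} 108, 182--205.

\bibitem[van den Brink et al.(2012)]{BLM12}
van den Brink, R., van der Laan, G., Moes, N. (2012). Fair agreements for sharing international rivers with multiple springs and externalities. \textit{Journal of Environmental Economics and Management} 63, 388--403.

\bibitem[Dong et al.(2012)]{DNW12}
Dong, B., Ni, D., Wang, Y. (2012). Sharing a polluted river network. \textit{Environmental and Resource Economics} 53, 367--387.

\bibitem[Khmelnitskaya(2010)]{K10}
Khmelnitskaya, A.B. (2010). Values for rooted-tree and sink-tree digraph games and sharing a river. \textit{Theory and Decision} 69, 657--669.

\bibitem[Mart\'{\i}nez and Moreno-Ternero(2024)]{MM24}
Mart\'{\i}nez, R., Moreno-Ternero, J.D. (2024). Fair allocation of riparian water rights. arXiv:2407.14623.

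\bibitem[Mart\'{\i}nez and Moreno-Ternero(2025)]{MM25}
Mart\'{\i}nez, R., Moreno-Ternero, J.D. (2025). The allocation of riparian water rights. \textit{Environmental and Resource Economics} 88, 3841--3872.

\bibitem[Mart\'{\i}nez and Moreno-Ternero(2026)]{MM26}
Mart\'{\i}nez, R., Moreno-Ternero, J.D. (2026). The geometric adjudication of water rights in international rivers. arXiv:2601.04150.

\end{thebibliography}

\end{document}
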